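\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\def\proof{\noindent Proof. \hspace{4pt}}
\def\endofproof{\hfill $\Box$ \medskip}
\def\A{\mathcal{A}}
\def\R{\mathbb{R}}
\def\End{\mathrm{End}}

\begin{document}

\title{Local nets from 2-functors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Schreiber showed that a 2-functor from lightlike paths and causal diamonds
  in the Minkowski plane to a 2-groupoid determines a net of local monoids
  satisfying the time slice axiom. His proof compares pasting diagrams for
  nested and for spacelike separated diamonds.

  We derive the theorem from one identity about a pair of composable paths.
  It gives the observables of adjacent diamonds an associative product $*$
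  for which the maps of the net are $a \mapsto 1*a*1$, and each axiom is then
  a one-line computation. Isotony and locality are obtained for
  non-invertible 1-morphisms as well. We show that in this generality every
  local net arises, so that the time slice axiom can fail.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum field theory can be described by what is measurable in each region
of spacetime, or by how states are carried across each region. Both
descriptions have been turned into axioms, and one would like the passage
between the two lists of axioms to be as transparent as possible.

\paragraph{AQFT: observables.}
In algebraic quantum field theory \cite{HK} each region carries an algebra.
A smaller region carries a subalgebra (\emph{isotony}), and the algebras of
spacelike separated regions commute (\emph{locality}). Often one also asks
that the observables near a Cauchy surface account for all the others (the
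\emph{time slice axiom}).

\paragraph{FQFT: propagators.}
In functorial quantum field theory \cite{Atiyah,Segal} a piece of space
carries a space of states and a piece of spacetime carries a propagator. If
pieces may be glued side by side as well as one after the other, then in two
dimensions these data form a 2-functor $Z$.

\paragraph{The relation.}
Schreiber \cite{S} assigns to a causal diamond the endomorphisms of the value
of $Z$ on its past boundary. His main result, theorem 1 of \cite{S}, is that
for $Z$ with values in a 2-groupoid this assignment $\A_Z$ is a net of local
monoids satisfying the time slice axiom. (We refer throughout to the 2008
arXiv text.)

Here we give a shorter proof, for the same monoids and the same maps between
them. Write $\overline{a}$ for the result of transporting an observable $a$
on a path to the earliest path with the same endpoints. Then horizontal
composition satisfies
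$$
  \overline{a \cdot b} \;=\; \overline{\,\overline{a} \cdot \overline{b}\,}\,,
$$
and the rest is algebra. No configuration of several diamonds has to be cut
into pieces. Table \ref{comparison} compares the two arguments.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|l|l}
  & {\bf in \cite{S}} & {\bf here, with $a*b = \overline{a\cdot b}$} \\
  \hline
  {\bf functoriality}
  & pasting diagram for three nested diamonds,
  & $1*(1*a*1)*1 = 1*a*1$ \\
  & with four auxiliary 2-cells & \\
  \hline
  {\bf locality}
  & a second pasting diagram,
  & $(a*1)\circ(1*b) = (1*b)\circ(a*1)$ \\
  & with three auxiliary 2-cells & \\
  \hline
  {\bf time slice}
  & stated to be immediate
  & $a \mapsto 1*a*1$ is onto
\end{tabular}
\end{center}
\caption{\label{comparison} {\bf The two proofs.}}
\end{table}

The construction, and the insight that locality comes from the exchange law,
are Schreiber's. Associative products indexed by adjacent intervals are
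familiar from the product systems of Arveson \cite{Arveson} and the continuous
products of Tsirelson \cite{Tsirelson}; see \cite{FK} for a version with
algebras. Our locality step is the Eckmann--Hilton computation \cite{EH}.
Benini, Perin, Schenkel and Woike use it to identify local nets with
prefactorization algebras valued in algebras \cite[theorem 2.9]{BPSW}, and our
product $*$ is an ordered, binary form of their factorization product. What we
add is that this product can be read off directly from $Z$, and that doing so
replaces both of Schreiber's diagrams. None of the results just cited is used
in the proof.

Later comparisons of AQFT with functorial formalisms \cite{GSC,BMS,Komalan}
start from different definitions. We know of no earlier proof of Schreiber's
theorem other than his own.

\paragraph{Plan.}
Section \ref{line} shows the idea on a line. Sections \ref{nets} and
\ref{fqft} set up the definitions of \cite{S} in lightlike coordinates. The
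theorem is proved in section \ref{main}. Sections \ref{examples} and
\ref{further}, which the proof does not depend on, give examples, a converse,
and the limits of the time slice axiom.

\paragraph{2-categories.}
As in \cite{S}, 2-categories and 2-functors are strict. We compose
1-morphisms from left to right, by juxtaposition. For 2-morphisms, $a\cdot b$
is the horizontal composite, also read from left to right, and $a \circ a'$ is
the vertical composite, with $a'$ applied first. Identity 2-morphisms are
written $1$. The \emph{exchange law} is
$$
  (a\cdot b)\circ(a'\cdot b') = (a\circ a')\cdot(b\circ b')\,,
  \qquad 1\cdot 1 = 1\,.
$$
The 2-endomorphisms of a 1-morphism $f$ form a monoid $\End(f)$ under $\circ$.

\section{The situation on a line} \label{line}

Suppose that each interval $[r,s]$ of a spatial line carries a nonzero vector
space $H_{r,s}$, and that we are given associative isomorphisms
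$H_{q,r}\otimes H_{r,s}\cong H_{q,s}$. Operators $a$ and $b$ on adjacent
intervals combine to an operator $a\otimes b$ on the union. The maps
$a\mapsto 1\otimes a\otimes 1$ make the algebras $\End(H_{r,s})$ into a net,
which is local because $a\otimes 1$ commutes with $1\otimes b$.

Nothing in this argument requires the endpoints to be totally ordered. We
shall see that causal diamonds are the intervals of a partial order on the
Minkowski plane, and that a 2-functor supplies the associative product.

\section{Nets of monoids in lightlike coordinates} \label{nets}

On the Minkowski plane $\R^2$ with time $t$ and space coordinate $s$, put
$u = s-t$ and $v = s+t$. Write
$$
  x\le y \quad\Longleftrightarrow\quad
  u(x)\le u(y) \ \mbox{ and }\ v(x)\le v(y)\,,
$$
and $x\prec y$ if both inequalities are strict. This order runs from left to
right: two points are spacelike separated exactly when $x\prec y$ or
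$y\prec x$.

The \emph{causal subsets}, or diamonds, are the open rectangles
$O_{x,y} = \{p \mid x\prec p\prec y\}$ with left corner $x$ and right corner
$y\succ x$. They form a category $S(\R^2)$ under inclusion. We have
\begin{align}
  O_{x',y'}\subset O_{x,y}
  &\quad\Longleftrightarrow\quad x\le x' \ \mbox{ and }\ y'\le y\,,
  \label{nested}\\
  O_{x_1,y_1},\ O_{x_2,y_2} \mbox{ spacelike separated}
  &\quad\Longleftrightarrow\quad y_1\le x_2 \ \mbox{ or }\ y_2\le x_1\,.
  \label{separated}
\end{align}
Only the forward direction of (\ref{separated}) needs a comment. The product of
the two diamonds is connected, so one of the disjoint open conditions
$p_1\prec p_2$ and $p_2\prec p_1$ holds on all of it. Now let $p_1$ and $p_2$
tend to the corners that face each other.

\begin{definition}[{\cite[definition 3]{S}}] \label{net}
  A functor $\A : S(\R^2)\to\mathrm{Monoids}$ is a {\bf net} if all its maps
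  are injective. It is {\bf local} if, for spacelike separated
  $O_1,O_2\subset O$, the images of $\A(O_1)$ and $\A(O_2)$ commute in
  $\A(O)$. It satisfies the {\bf time slice axiom} if, whenever causal subsets
  $O_i\subset O$ cover a Cauchy surface of $O$, the union of the images of the
  $\A(O_i)$ is $\A(O)$. A local net is also called a {\bf net of local
  monoids}.
\end{definition}

\section{Minkowskian 2-functors} \label{fqft}

\begin{definition}[{\cite[definitions 6 and 7]{S}}] \label{paths}
  The 2-category $P_2(\R^2)$ has the points of $\R^2$ as objects. A 1-morphism
  is a right-moving piecewise lightlike path, that is, a finite staircase each
  of whose steps increases $u$ at fixed $v$, or $v$ at fixed $u$. The
  2-morphisms are the regions glued from closed diamonds, each diamond being
  directed from its future to its past boundary. They compose by gluing. An
  {\bf extended FQFT} is a 2-functor $Z : P_2(\R^2)\to C$ to a 2-groupoid $C$.
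\end{definition}

There is a path $x\to y$ exactly when $x\le y$. In that case let $[x,y]$ be
the path which first increases $u$ and then increases $v$, where either step
may have length zero. For $x\prec y$ it is the past boundary of $O_{x,y}$, and
$[x,x]$ is the identity of $x$. We need one fact about 2-morphisms.

\begin{observation} \label{terminal}
  For every path $\gamma : x\to y$ there is exactly one 2-morphism
  $\sigma_\gamma : \gamma\Rightarrow[x,y]$.
\end{observation}

Indeed, it can only be the region between the two paths. The light rays
through the corners of $\gamma$ cut that region into finitely many diamonds,
which can be crossed one at a time from the top down. For readers who prefer
to define $P_2(\R^2)$ by generators and relations, appendix
\ref{presentation} checks the observation in those terms.

\paragraph{Hypotheses.}
A remark after definition 7 of \cite{S} proposes to weaken the assumption on
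$C$ to invertibility of 2-morphisms and injectivity of whiskering. To cover
this case too, we let $C$ be any 2-category and assume only that
\emph{$Z$ sends every 2-morphism to an invertible one}. We say that $Z$ has
\emph{injective} (or \emph{bijective}) \emph{whiskering} if for all composable
paths $\gamma,\delta$ both maps
$$
  \End(Z\gamma)\to\End(Z(\gamma\delta)),\ \ a\mapsto a\cdot 1\,,
  \qquad
  \End(Z\delta)\to\End(Z(\gamma\delta)),\ \ b\mapsto 1\cdot b
$$
are injective (or bijective).

If $C$ is a 2-groupoid, whiskering is bijective, because whiskering with the
inverse 1-morphism undoes it. Inverses up to 2-isomorphism are enough:
whiskering is then an equivalence of Hom-categories, hence fully faithful.

\section{The main point: an associative product of observables} \label{main}

An \emph{observable on} a path $\gamma : x\to y$ is an element
$a\in\End(Z\gamma)$, with the path remembered as part of the data. If $b$ is
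an observable on $\delta : y\to z$, then $a\cdot b$ is an observable on
$\gamma\delta$. For $x\le y$ let $E(x,y) = \End(Z[x,y])$ be the monoid of
observables on $[x,y]$. Conjugation gives an isomorphism of monoids
$$
  \End(Z\gamma)\to E(x,y)\,,\qquad
  a\mapsto\overline{a} := Z(\sigma_\gamma)\circ a\circ Z(\sigma_\gamma)^{-1}\,.
$$
Since $\sigma_{[x,y]}$ is an identity, $\overline{a} = a$ for $a\in E(x,y)$.

\begin{definition}[{\cite[definition 9]{S}}] \label{AZ}
  Put $\A_Z(O_{x,y}) = E(x,y)$, and assign to an inclusion
  $O_{x',y'}\subset O_{x,y}$ the map
  $$
    \iota(a) = \overline{1\cdot a\cdot 1}\,,
  $$
  where $1\cdot a\cdot 1$ is an observable on the path $[x,x'][x',y'][y',y]$,
  which exists by (\ref{nested}).
\end{definition}

This is exactly Schreiber's map. In his labels the path is
$x\to 3\to x'\to 4\to y'\to 5\to y$, and its 2-morphism $\sigma$ is his $f'$.

\begin{proposition} \label{key}
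  For observables $a$ on $\gamma : x\to y$ and $b$ on $\delta : y\to z$ we have
  $\overline{a\cdot b} = \overline{\,\overline{a}\cdot\overline{b}\,}$.
\end{proposition}
\proof
By the uniqueness in observation \ref{terminal},
$$
  \sigma_{\gamma\delta}
  = \sigma_{[x,y][y,z]}\circ(\sigma_\gamma\cdot\sigma_\delta)\,.
$$
So we may conjugate $a\cdot b$ first with
$Z(\sigma_\gamma)\cdot Z(\sigma_\delta)$, which by the exchange law gives
$\overline{a}\cdot\overline{b}$, and then with $Z(\sigma_{[x,y][y,z]})$, which
gives the outer bar.
\endofproof

\begin{theorem}[Schreiber] \label{theorem}
  For every extended FQFT $Z$, the assignment $\A_Z$ is a net of local monoids
  satisfying the time slice axiom.

  More generally, let $Z : P_2(\R^2)\to C$ be any 2-functor which sends
  2-morphisms to invertible ones. Then $\A_Z$ is a local functor. It is a net
  if $Z$ has injective whiskering, and it also satisfies the time slice axiom
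  if $Z$ has bijective whiskering.
\end{theorem}
\proof
For $x\le y\le z$ define
$$
  * : E(x,y)\times E(y,z)\to E(x,z)\,,\qquad a*b = \overline{a\cdot b}\,.
$$
This is a homomorphism of monoids, being horizontal composition followed by a
conjugation. In particular $1*1 = 1$. By proposition \ref{key} it is
associative:
$$
  (a*b)*c = \overline{a\cdot b\cdot c} = a*(b*c)\,.
$$
Hence $\iota(a) = 1*a*1$, and $\iota$ is a homomorphism.

\begin{enumerate}
\item \emph{Functoriality.} An identity inclusion acts by
  $a\mapsto\overline{a} = a$. Two successive inclusions act as their
  composite does, because
  $$
    1*(1*a*1)*1 = (1*1)*a*(1*1) = 1*a*1\,.
  $$

\item \emph{Locality.} Let $a$ and $b$ belong to spacelike separated diamonds
  $O_{x_1,y_1}$ and $O_{x_2,y_2}$ in $O_{x,y}$. By (\ref{separated}) we may
  assume $y_1\le x_2$. Put $a' = 1*a\in E(x,y_1)$ and
  $b' = 1*b*1\in E(y_1,y)$. Then $\iota(a) = a'*1$ and $\iota(b) = 1*b'$, and
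  since $*$ is a homomorphism,
  $$
    (a'*1)\circ(1*b') = a'*b' = (1*b')\circ(a'*1)\,.
  $$

\item \emph{Isotony and time slice.} The map $\iota$ consists of two
  whiskerings and a conjugation. So it is injective if whiskering is, and
  bijective if whiskering is. In the latter case, which includes every
  extended FQFT, any one member of a cover of a Cauchy surface of $O$ already
  has all of $\A_Z(O)$ as its image. \endofproof
\end{enumerate}

\section{Examples} \label{examples}

\subsection{2-Groupoids}

If $C$ is a 2-groupoid, every $\A_Z(O)$ is an abelian group. Indeed, $O$
contains two spacelike separated diamonds. Their images in $\A_Z(O)$ commute,
and each image is all of $\A_Z(O)$. Noncommutative observables therefore need
the second half of theorem \ref{theorem}, in which no 1-morphism is inverted.

\subsection{Lattice models} \label{lattice}

The proof applies unchanged when all corners are required to have integer
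coordinates $u,v$. As in \cite[section 7.4]{S}, let $C$ have one object,
finite-dimensional vector spaces as 1-morphisms (composed by a strictified
tensor product) and all linear maps as 2-morphisms. Let $Z$ assign a nonzero
space to each edge and an invertible map to each elementary diamond.
Whiskering is tensoring with the identity of a nonzero space, which is
injective. So theorem \ref{theorem} gives a local net of full matrix algebras.
It does no harm that $C$ has non-invertible 2-morphisms.

\section{Further issues} \label{further}

\subsection{From nets back to 2-functors}

Section 8.3 of \cite{S} asks whether the construction can be reversed. If the
target 2-category may depend on the net, it is enough to read our proof
backwards; compare \cite[section 2]{BPSW}. This is a formal answer, and it does
not produce Hilbert spaces of states.

\begin{proposition} \label{converse}
  Every net of local monoids $\A$ equals $\A_Z$ for some 2-functor
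  $Z : P_2(\R^2)\to C$ which has injective whiskering and sends 2-morphisms to
  identities. If $\A$ is a net of groups, $C$ can be chosen with all
  2-morphisms invertible.
\end{proposition}
\proof
Extend $\A$ by $\A(\emptyset) = \{1\}$, so that $\A(O_{x,y})$ makes sense for
all $x\le y$, and write $j$ for the maps of $\A$. Let $C$ have the points of
$\R^2$ as objects, and a single 1-morphism $x\to y$ whenever $x\le y$, with
endomorphism monoid $\A(O_{x,y})$. For $a\in\A(O_{x,y})$ and $b\in\A(O_{y,z})$
put
$$
  a\cdot b = j(a)\,j(b)\in\A(O_{x,z})\,.
$$
This is associative and unital because $\A$ is a functor. It obeys the exchange
law because $\A$ is local. Whiskering is $j$, which is injective.

Let $Z$ fix the points, send each path to the only 1-morphism with its
endpoints, and send each 2-morphism to an identity. Then
$\A_Z(O) = \A(O)$ and $\iota(a) = 1\cdot a\cdot 1 = j(a)$.
\endofproof

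\subsection{The time slice axiom}

By theorem \ref{theorem}, the weaker hypotheses proposed after definition 7 of
\cite{S} do give a local net. They do not give the time slice axiom, so the
last clause of the theorem cannot be extended to them.

\begin{proposition}
  There is a 2-functor $Z : P_2(\R^2)\to C$ with injective whiskering, and with
  all 2-morphisms of $C$ invertible, such that $\A_Z$ violates the time slice
  axiom. This remains so if only finite covers are allowed and the union in
  definition \ref{net} is replaced by the submonoid it generates.
\end{proposition}
\proof
Let $\A(O_{x,y})$ be the group $\mathbb{Z}$ if $u(y)-u(x)\ge 3$ and its trivial
subgroup otherwise, with inclusions as maps. This is a local net of groups, so
proposition \ref{converse} applies. In the coordinates $(u,v)$, the Cauchy
surface $u = v$ of the diamond $(0,3)^2$ is covered by $(0,2)^2$ and $(1,3)^2$.
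These two carry the trivial group, while $(0,3)^2$ carries $\mathbb{Z}$.
\endofproof

What survives in general is a criterion. Take a chain of diamonds meeting
corner to corner, $x = p_0\prec\dots\prec p_n = y$, and
$a_i\in E(p_{i-1},p_i)$. In $\A_Z(O_{x,y})$ we have
$$
  \iota(a_1)\circ\dots\circ\iota(a_n) = a_1*\dots*a_n
  = \overline{a_1\cdot\ldots\cdot a_n}\,.
$$
The factors on the left commute and the bar is bijective. So the chain
generates $\A_Z(O_{x,y})$ exactly when every observable on
$[p_0,p_1]\cdots[p_{n-1},p_n]$ is a horizontal composite of observables on the
pieces. For generation as an algebra, linear combinations of such composites
suffice. This holds in the models of section \ref{lattice}, since
$\End(V\otimes W) = \End(V)\otimes\End(W)$ in finite dimensions.

\appendix

\section{Generators and relations for 2-paths} \label{presentation}

One may prefer to regard the 2-morphisms of $P_2(\R^2)$ as formal composites
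of diamonds. Gluing then means the relation that a diamond cut in two by a
light ray equals the pasting of its two parts. The proof in \cite{S} also
relies on gluing, when it recognizes a pasted region as the one belonging to a
composite inclusion. We check that this relation alone gives observation
\ref{terminal}. The argument is the usual confluence argument of Newman
\cite{Newman} and Mac Lane \cite{MacLane}.

Fix a finite grid of light rays containing a path $\gamma : x\to y$, with its
endpoints and corners among the vertices. A grid path from $x$ to $y$ is a word
in the letters $\mathsf{u}$ and $\mathsf{v}$. A whiskered grid cell is a
\emph{move}, which replaces a subword $\mathsf{vu}$ by $\mathsf{uv}$. Each move
lowers by one the number $n(\gamma)$ of pairs consisting of a $\mathsf{v}$ and
a later $\mathsf{u}$. The only word that admits no move is $[x,y]$. This proves
existence.

For uniqueness, take two 2-morphisms $\gamma\Rightarrow[x,y]$. By the exchange
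law each is a vertical composite of whiskered diamonds. Choose a grid through
all the corners that occur. By the gluing relation both become sequences of
moves. We show by induction on $n(\gamma)$ that any two sequences of moves from
$\gamma$ to $[x,y]$ have the same composite.

If $n(\gamma) = 0$ both are empty. If they begin with the same move, the
induction hypothesis applies to the remaining moves. Otherwise they begin with
different moves $m_1$ and $m_2$. Two different occurrences of $\mathsf{vu}$
cannot overlap, so each move can still be made after the other, and the
exchange law gives
$$
  m_2'\circ m_1 = m_1'\circ m_2 : \gamma\Rightarrow\gamma'\,.
$$
Pick any sequence of moves $\tau$ from $\gamma'$ to $[x,y]$. By the induction
hypothesis our two composites equal $\tau\circ m_2'\circ m_1$ and
$\tau\circ m_1'\circ m_2$, so they agree. \endofproof

\end{document}
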